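\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Shears, Lyapunov exponents and pathological foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saghin and Xia that an intermediate expanding foliation of a toral automorphism can be made persistently non-absolutely continuous by a small volume preserving perturbation. The perturbation is a single trigonometric shear. Its effect on the Lyapunov exponents is read from one iterate, through the concavity of $\arcsinh$, with no estimate of how the invariant bundles move. The proof uses no homology, and the simple eigenvalue hypothesis of the original theorem is not needed.
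\end{abstract}

\maketitle

\section{Introduction}

Let $A\in GL(n,\Z)$ act on the torus $\T^n=\R^n/\Z^n$, and let $\mu$ be the Lebesgue probability measure. Suppose that $A$ has a dominated splitting
$$\R^n=E^1\oplus E^2\oplus E^3$$
into nonzero invariant subspaces, with $E^2$ expanding. In other words, the eigenvalues on $E^2$ have modulus greater than $1$, greater than the moduli on $E^1$, and less than the moduli on $E^3$. We do not assume that $A$ is hyperbolic or diagonalizable. Put
$$k=\dim E^2,\qquad J=|\det (A|E^2)|,\qquad V=E^2\oplus E^3 .$$
Lengths and volumes refer to an inner product on $\R^n$ for which the three subspaces are orthogonal and
\begin{equation}\label{gap}
\|A|E^2\|<\|(A|E^3)^{-1}\|^{-1}.
\end{equation}
One exists because the same inequality holds for the spectral radii.

Dominated splittings persist \cite[Appendix B.1]{BDV}: every $f$ in a small open neighborhood $\cN$ of $A$ in $\Diff^1(\T^n)$ has an invariant dominated splitting $E^1_f\oplus E^2_f\oplus E^3_f$, which is continuous in $(f,x)$ and is the given one for $f=A$. We take $\cN$ so small that $f$ is homotopic to $A$, $E^1_f$ is transverse to $V$, and $E^2_f$ is transverse to $E^1\oplus E^3$.

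The object of study is the \emph{weak unstable foliation} $W_f$, a continuous foliation with $C^1$ leaves tangent to $E^2_f$. For small $\cN$ it is obtained, as in \cite{SX}, by intersecting the unstable foliation tangent to $E^2_f\oplus E^3_f$ with the continuation of the normally expanded linear foliation parallel to $E^1\oplus E^2$ (see \cite[Theorems 7.1 and 7.2]{HPS}). Nothing below depends on this construction, and $W_f$ may be any foliation tangent to $E^2_f$. A foliation is \emph{absolutely continuous} if its holonomies between small smooth transversals take null sets to null sets.

Two growth rates will be compared. One is the growth of the volume of a disk in a leaf. The other, for $f$ preserving $\mu$, is the integrated Lyapunov exponent
$$\Lambda(f)=\int_{\T^n}\log\Jac_x f\,d\mu(x),$$
where $\Jac_x f^m$ denotes the Jacobian of $D_xf^m$ restricted to $E^2_f(x)$. The function $\Lambda$ is continuous in the $C^1$ topology, and $\Lambda(A)=\log J$.

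Saghin and Xia \cite[Theorem 5.2]{SX} proved that there are open sets of volume preserving diffeomorphisms, arbitrarily $C^1$ close to $A$, for which $W_f$ is not absolutely continuous. They assumed that $J$ is a simple eigenvalue of $A_*$ on $H_k(\T^n,\R)$. We prove their theorem without this assumption (Theorem \ref{main}). We keep their plan, which descends from an argument of Ma\~n\'e and from Shub and Wilkinson \cite{SW}: disks in the leaves grow at rate at most $\log J$, so it is enough to achieve $\Lambda(f)>\log J$.

The difficulty lies in this last inequality, and the earlier methods that we know obtain it by following the invariant bundles as they move. Shub and Wilkinson \cite{SW} perturbed by a shear and computed a second derivative of the exponent. Ruelle \cite{R}, and Saghin, Valenzuela-Henr\'iquez and V\'asquez \cite{SVV}, extended this computation, which goes through a series for the derivative of a bundle. Baraviera and Bonatti \cite{BB} perturbed in a small ball, applied Jensen's inequality there, and used a long return time to control the error caused by the motion of the bundles; see \cite[Section 3]{PT} for the linear case. Their theorem is the one quoted in \cite{SX}, and again in the later work of Costa and Micena \cite{CM}. On $\T^3$, Gogolev \cite{G} has a finer result, with an open and dense set of pathological maps.

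We also use a shear and Jensen's inequality, and like \cite{BB,PT} we perturb along $V$. The new point is that the position of $E^2_f$ inside $V$ can be ignored. We bound $\Jac_xf$ from below by the smallest Jacobian of $D_xf$ on \emph{any} $k$-plane in $V$. For a suitable shear, the logarithm of this crude bound already has mean greater than $\log J$. The reason is that
$$\log\left\|\begin{pmatrix}1&2\sigma\\0&1\end{pmatrix}\right\|=\arcsinh\sigma\qquad(\sigma>0)$$
is strictly concave. Describing a $2\times2$ matrix by its amount of shear, and testing convexity in that variable, is familiar in planar elasticity (see \cite{GMN}). We have not seen it applied to this problem.

Section 2 bounds the volume growth. Section 3 turns an excess of Lyapunov growth into a failure of absolute continuity. Section 4 constructs the shear and proves the theorem. An appendix, not used in the proof, gives a brief derivation of the homological growth formula of \cite{SX}.

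\section{Geometric expansion}

On the torus a projection can replace the currents of \cite{SX}. Projecting a leaf onto a linear subspace comes from Brin \cite{Br}, and was used to bound volumes in \cite{CM}. We combine it with the geometric series from Franks' construction of semiconjugacies \cite{F}.

\begin{lem}\label{growth}
Let $f\in\cN$ and let $D$ be a compact disk in a leaf of $W_f$. There is a constant $C$ such that $\Vol(f^mD)\le CJ^m$ for all $m\ge0$.
\end{lem}

\begin{proof}
Lift $f$ to $F:\R^n\to\R^n$, and lift $D$ to a disk, still called $D$, in a leaf $L$ of the lifted foliation. Let $\pi:\R^n\to E^2$ be the projection along $E^1\oplus E^3$. By transversality and compactness there is $c>0$ with $|\pi u|\ge c|u|$ for all $u\in E^2_f$.

The manifold $F^mL$ is connected, tangent to $E^2_f$, and complete, since $L$ is complete and $F^m$ is bi-Lipschitz. So $\pi:F^mL\to E^2$ is a local diffeomorphism under which a path of length $\ell$ lifts to a path of length at most $\ell/c$. It is therefore a covering, and hence a diffeomorphism. This gives
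$$\Vol(F^mD)\le c^{-k}\Vol(\pi F^mD).$$
As $f$ is homotopic to $A$, the map $p=\pi F-A\pi$ is periodic and thus bounded. We have
$$A^{-m}\pi F^m(x)=\pi x+\sum_{i=0}^{m-1}A^{-i-1}p(F^ix).$$
Since $A$ expands $E^2$, the right side stays in a fixed ball $K\subset E^2$ for all $x\in D$ and $m\geq 0$. Hence $\pi F^mD\subset A^mK$, a set of volume $J^m\Vol(K)$.
\end{proof}

\section{Lyapunov exponents}

The next lemma is Ma\~n\'e's argument, in essentially the form used in \cite[Section 4]{SX}. Consider the invariant Borel set
$$B_f=\Big\{x\in\T^n:\ \limsup_{m\to\infty}\frac1m\log\Jac_xf^m>\log J\Big\}.$$

\begin{lem}\label{mane}
Let $f\in\cN$ preserve $\mu$, and suppose that $\Lambda(f)>\log J$. Then $\mu(B_f)>0$, while $B_f$ has zero leaf volume in every leaf of $W_f$. In particular $W_f$ is not absolutely continuous.
\end{lem}

\begin{proof}
By Birkhoff's theorem, $\frac1m\log\Jac_xf^m$ converges almost everywhere to a function with integral $\Lambda(f)$. So $\mu(B_f)>0$. For a compact disk $D$ in a leaf, Lemma \ref{growth} gives
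$$\int_D\sum_{m\ge1}\frac{\Jac_xf^m}{m^2J^m}\,d\Vol(x)=\sum_{m\ge1}\frac{\Vol(f^mD)}{m^2J^m}<\infty .$$
The integrand is finite almost everywhere on $D$, and it is infinite on $B_f$. Thus $B_f$ is null in $D$, and so in every leaf.

The last assertion is Fubini's theorem. In a foliation box, with coordinates in $E^2\times(E^1\oplus E^3)$, the plaques are graphs $y\mapsto(y,H_y(z))$, where $z$ ranges over a transversal and each $H_y$ is a holonomy. The set $\{(y,z):(y,H_y(z))\in B_f\}$ has a null section for every $z$, and therefore for almost every $y$. If the maps $H_y$ took null sets to null sets, $B_f$ would be null in almost every transversal $\{y=\mathrm{const}\}$ of every box. This contradicts $\mu(B_f)>0$.
\end{proof}

\section{Perturbations and examples}

For a linear isomorphism $M$ of $\R^n$ preserving $V$, let $j(M)$ be the product of the $k$ smallest singular values of $M|V$. It depends continuously on $M$, and it is the minimum of the Jacobians of $M$ on the $k$-planes in $V$. By \eqref{gap}, the singular values of $A|V$ satisfy
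$$a_1\le\dots\le a_k<a_{k+1}\le\dots\le a_{\dim V},\qquad j(A)=a_1\cdots a_k=J.$$
For a vector $v$ and a linear functional $\xi$, we write $v\otimes\xi$ for the map $x\mapsto\xi(x)v$. If $\xi(v)=0$, then $I+v\otimes\xi$ has determinant one.

\begin{lem}\label{shear}
There are $v\in V$, a nonzero functional $\xi$ on $\R^n$ with $\xi(v)=0$, and $\sigma>0$ such that, for all small $|s|$,
\begin{equation}\label{formula}
\log j\big(A(I+s\,v\otimes\xi)\big)=\log J+\arcsinh\sigma-\arcsinh(\sigma+s).
\end{equation}
The right side is a strictly convex function of $s$ near $0$.
\end{lem}

\begin{proof}
The matrix $S_\sigma=\left(\begin{smallmatrix}1&2\sigma\\0&1\end{smallmatrix}\right)$ has singular values $e^{\pm\arcsinh\sigma}$, because their product is $1$ and the sum of their squares is $2+4\sigma^2$. Choose $\rho,\sigma>0$ so that $\rho S_\sigma$ has singular values $a_k$ and $a_{k+1}$.

Take an orthonormal basis $(e_i)$ of $V$ such that the vectors $Ae_i$ are orthogonal and $|Ae_i|=a_i$. Let $P$ be the span of $e_k,e_{k+1}$, and let $Q$ be the span of the other $e_i$. Two linear maps of Euclidean planes with equal singular values differ by isometries of the source and target. So $A|P$ has matrix $\rho S_\sigma$ with respect to some orthonormal basis $u,w$ of $P$ and some orthonormal basis of $AP$. Put $v=2u$ and $\xi=\langle w,\cdot\rangle$.

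The map $I+s\,v\otimes\xi$ is $S_s$ on $P$ and the identity on $Q$. Since $S_\sigma S_s=S_{\sigma+s}$ and $AP\perp AQ$, the singular values of $A(I+s\,v\otimes\xi)$ on $V$ are the $a_i$, except that $a_k$ and $a_{k+1}$ are replaced by $\rho e^{\mp\arcsinh(\sigma+s)}$. As $a_k<a_{k+1}$, for small $|s|$ the $k$ smallest of them are $a_1,\dots,a_{k-1}$ and $\rho e^{-\arcsinh(\sigma+s)}$. This is \eqref{formula}. Its second derivative at $s=0$ is $\sigma(1+\sigma^2)^{-3/2}>0$.
\end{proof}

It remains to let $s$ oscillate over the torus.

\begin{prop}\label{perturb}
Arbitrarily $C^1$ close to $A$ there are real analytic volume preserving diffeomorphisms $f$ with $\Lambda(f)>\log J$.
\end{prop}

\begin{proof}
Fix a small $t>0$. By Lemma \ref{shear} and the strict form of Jensen's inequality,
\begin{equation}\label{jensen}
\int_0^1\log j\big(A(I+t\cos(2\pi\tau)\,v\otimes\xi)\big)\,d\tau>\log J .
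\end{equation}
This inequality survives small changes of $\xi$ and of $v\in V$, so we may assume that $\xi$ has rational coefficients. Indeed, take $w\in V$ with $\xi(w)=1$ as in the lemma, replace $\xi$ by a nearby rational $\xi'$, and replace $v$ by the nearby vector $v-\frac{\xi'(v)}{\xi'(w)}w\in V\cap\ker\xi'$.

Let $q\ge1$ be an integer with $q\xi(\Z^n)\subset\Z$, and define maps of $\T^n$ by
$$g_t(x)=x+\frac{t}{2\pi q}\sin\big(2\pi q\,\xi(x)\big)\,v,\qquad f=A\circ g_t .$$
Because $\xi(v)=0$, the map $g_t$ has inverse $g_{-t}$, and
$$D_xf=A\big(I+t\cos(2\pi q\,\xi(x))\,v\otimes\xi\big)$$
has determinant $\pm1$. The $C^1$ distance from $f$ to $A$ is $O(t)$, uniformly in $q$. In particular $f\in\cN$ when $t$ is small.

The constant bundle $V$ is $Df$-invariant and transverse to $E^1_f$. It is thus an invariant continuous graph over $E^2_f\oplus E^3_f$ with values in $E^1_f$, and domination forces such a graph to be zero. Hence $E^2_f\subset V$, and
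$$\Lambda(f)\ge\int_{\T^n}\log j(D_xf)\,d\mu(x).$$
The nonzero homomorphism $q\xi:\T^n\to\R/\Z$ carries $\mu$ to Lebesgue measure, so the last integral is the left side of \eqref{jensen}.
\end{proof}

\begin{thm}\label{main}
Let $A$ be an automorphism of $\T^n$ with a dominated splitting $E^1\oplus E^2\oplus E^3$ into nonzero subspaces, with $E^2$ expanding, and let $1\le r\le\infty$. There is a $C^1$ open set $U$ of volume preserving $C^r$ diffeomorphisms, with $A$ in its $C^1$ closure, such that for every $f\in U$ the weak unstable foliation $W_f$ is not absolutely continuous. More precisely, an invariant set of positive volume meets every leaf in a set of zero leaf volume.
\end{thm}

\begin{proof}
Let $U$ consist of the volume preserving $C^r$ maps $f\in\cN$ with $\Lambda(f)>\log J$. It is $C^1$ open because $\Lambda$ is continuous. It accumulates on $A$ by Proposition \ref{perturb}, and Lemma \ref{mane} applies to each of its elements.
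\end{proof}

If $f\in U$ is ergodic, the invariant set $B_f$ has full volume. By Anosov's ergodicity theorem this is the case when $A$ is hyperbolic, $r\geq 2$ and $\cN$ is small.

The perturbation can also be made $C^\infty$ small. The number $j(M)^2$ is the least eigenvalue of $\bigwedge^k\big((M|V)^*(M|V)\big)$. This eigenvalue is simple at $M=A$, so $\log j$ is smooth near $A$. The second derivative at $s=0$ of the left side of \eqref{formula} therefore stays positive under small changes of $(v,\xi)$. We may then choose the rational $\xi$, together with $v$ and $q$, before choosing $t$. Inequality \eqref{jensen} holds for all small $t\ne0$, and so $A\circ g_t\in U$ for all such $t$.

For an example on $\T^3$, take the companion matrix of $x^3-5x^2+6x-1$, which has one root in each of $(0,1)$, $(1,2)$ and $(2,4)$. Here $W_f$ is a center foliation with non-compact leaves. For an example outside the hypotheses of \cite{SX}, let $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with larger eigenvalue $\beta$, and let $A=1\oplus T\oplus T^2\oplus T^3$ act on $\T^7$. Let $E^2$ correspond to $\beta,\beta^2$ and $E^3$ to $\beta^3$. Then $J=\beta\cdot\beta^2=1\cdot\beta^3$ is a double eigenvalue on $H_2(\T^7,\R)$.

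\appendix
\section{Topological growth}

Saghin and Xia also identify the volume growth, on any closed manifold, of a foliation that carries a unique non-trivial homology \cite[Theorem 2.3, Proposition 3.2 and Theorem 3.3]{SX}. The statement below contains those results. Its proof is a condensed form of their argument and involves no new idea.

\begin{prop}
Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, and let $D$ be an oriented compact $k$-disk, for instance in a leaf of an invariant foliation. Suppose that every subsequential weak limit of the currents $C_m=\Vol(f^mD)^{-1}\int_{f^mD}$ is closed, and that its class is a nonzero multiple of a fixed $h\in H_k(M,\R)\setminus\{0\}$. Then $f_*h=\lambda h$ for some $\lambda\neq0$, and $\frac1m\log\Vol(f^mD)\to\log|\lambda|$.
\end{prop}

\begin{proof}
Choose a smooth closed form $\omega$ with $\langle h,\omega\rangle=1$, and put $b_m=\int_{f^mD}\omega$. The currents $C_m$ have mass at most one, so every subsequence has a convergent subsequence. The hypothesis then shows that $|b_m|/\Vol(f^mD)$ lies between two positive constants for large $m$, and that
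$$b_m^{-1}\int_{f^mD}\eta\longrightarrow\langle h,\eta\rangle$$
for every smooth closed $k$-form $\eta$. The same holds for $f^*\eta$, which is a uniform limit of smooth closed forms in the class $f^*[\eta]$. Hence $b_m^{-1}\int_{f^{m+1}D}\eta\to\langle f_*h,\eta\rangle$. Taking $\eta=\omega$ gives $b_{m+1}/b_m\to\lambda:=\langle f_*h,\omega\rangle$. For general $\eta$ we then get $\langle f_*h,\eta\rangle=\lambda\langle h,\eta\rangle$. So $f_*h=\lambda h$, and $\lambda\neq0$ because $f_*$ is invertible. Finally $\frac1m\log|b_m|\to\log|\lambda|$.
\end{proof}

\end{document}
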